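\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\phi}{\varphi}

\title{Minimal flows with arbitrary centralizer:\\
a short proof by greedy colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zucker proved that for all countable groups $G$ and $H$ with $G$ infinite,
there is a free minimal Cantor $G$-flow whose automorphism group contains $H$.
We give a short, self-contained proof. One lemma on greedy colourings yields a
free $(G\times H)$-flow with exactly one $G$-minimal subset. Being unique, this
subset is $H$-invariant.
\end{abstract}

\section{Introduction}

A \emph{$G$-flow} is a nonempty compact Hausdorff space $X$ on which the group
$G$ acts by homeomorphisms. It is \emph{minimal} if every orbit is dense,
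\emph{free} if no $g\ne1$ fixes a point, and \emph{Cantor} if $X$ is
homeomorphic to the Cantor set. Its \emph{centralizer} $\mathrm{Aut}(X)$ is the
group of homeomorphisms of $X$ that commute with the action.

\begin{theorem}[Zucker \cite{Z}]\label{thm:main}
Let $G$ and $H$ be countable groups with $G$ infinite. Then there is a minimal,
free, Cantor $G$-flow $X$ such that $H$ embeds into $\mathrm{Aut}(X)$.
\end{theorem}

It costs nothing to prove this in the following more general form.

\begin{theorem}[Frisch--Seward--Zucker \cite{FSZ}]\label{thm:normal}
Let $G$ be an infinite normal subgroup of a countable group $\Gamma$. Then there
is a free Cantor $\Gamma$-flow that is minimal as a $G$-flow.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\Gamma=G\times H$: the action of $H$
commutes with that of $G$, and it is faithful because it is free.

\paragraph{Previous work.}
Cortez and Petite \cite{CP} proved Theorem~\ref{thm:main} for $G=\mathbb Z$ and
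$H$ residually finite. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} proved it
for all $G$ when $H$ embeds in a compact group. We know of three proofs of the
full theorem.

Zucker's proof \cite{Z} builds a hierarchy of marker sets (a \emph{blueprint})
on $G$ and combines it with strongly irreducible $H$-subshifts. It then appeals
to \cite{GTWZ} to make the flow free and Cantor. Bernshteyn and Frisch \cite{BF}
prove the much stronger result that $G$ in Theorem~\ref{thm:normal} can be any
infinite subset of $\Gamma$. They use the asymptotic separation index and a
continuous Lov\'asz Local Lemma.

The simplest of the three is that of Frisch, Seward and Zucker
\cite[\S\S1--2]{FSZ}. They work in the Vietoris closure of the strongly
irreducible subshifts of $(2^{\mathbb N})^\Gamma$, and show that freeness and
$G$-minimality are dense $G_\delta$ conditions there. In the main step they glue
all patterns of a given shape in a subshift into one large pattern, and pass to
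a smaller subshift in which this pattern occurs along a marker set. They must
then prove that the smaller subshift is again strongly irreducible.

\paragraph{What is new.}
The theorems are known; the contribution is the proof. It rests on two changes.
\begin{enumerate}
\item \emph{We arrange uniqueness of a minimal subset instead of minimality.}
If a $\Gamma$-flow has only one $G$-minimal subset, that subset is
$\Gamma$-invariant. For uniqueness it is enough that, at each scale, all
$G$-orbits share \emph{one} pattern, no matter which. So patterns never have to
be listed, glued together, or kept for later stages.
\item \emph{We use the same kind of space at every stage.}
Each stage is a space of colourings of a Cayley graph, and the greedy algorithm
maps it into the previous stage. These maps need not be onto, and no mixing
property has to be carried through the induction. Freeness holds because the
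colourings are proper.
\end{enumerate}
As a result, the proof needs no blueprints, strong irreducibility, space of
subshifts, Baire category or probability. It uses no outside results beyond
basic point-set topology.

\paragraph{Borrowed ideas.}
The pigeonhole argument for part (a) of the Lemma is the ``UFO'' argument of
\cite[\S2]{FSZ}; we include it in full. Spaces of proper colourings appear as
auxiliary objects in \cite{Z} and \cite{FSZ}. Colouring greedily, one independent
set at a time, is standard in descriptive combinatorics \cite{KST}. Continuous
equivariant maps are also used to force patterns to recur in \cite{BF}, there
within a genericity argument.

\section{Greedy colourings}

Fix $G$ and $\Gamma$ as in Theorem~\ref{thm:normal}. The group $\Gamma$ acts on
functions on $\Gamma$ by $(\gamma x)(v)=x(v\gamma)$.

A \emph{window} is a finite set $D\subseteq\Gamma$ with $1\in D=D^{-1}$. Two
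distinct points $u,v\in\Gamma$ are \emph{$D$-neighbours} if $uv^{-1}\in D$. Right
translations preserve this relation. A set is \emph{$D$-independent} if no two
of its points are $D$-neighbours. Let $Z_D$ be the set of colourings
$x\colon\Gamma\to\{0,\dots,|D|-1\}$ such that
\begin{itemize}
\item $D$-neighbours have different colours, and
\item $x$ has a zero in $Dv$ for every $v\in\Gamma$.
\end{itemize}
This is a closed, $\Gamma$-invariant subset of $\{0,\dots,|D|-1\}^\Gamma$.

Let $I_1,I_2,\dots$ be a finite or infinite list of $D$-independent sets that
cover $\Gamma$. The \emph{greedy $D$-colouring} along this list is defined as
follows: at step $j$, each point of $I_j$ that is still uncoloured receives the
least colour not yet used on its $D$-neighbours. The result lies in $Z_D$.
Indeed, a point has only $|D|-1$ neighbours, neighbours are coloured at different
steps, and a point is refused the colour $0$ only if a neighbour has it. Taking a
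list of singletons shows that $Z_D\neq\emptyset$.

\begin{lemma}
For all windows $D$ and $W$, there are a window $E\supseteq W$ and a continuous
$\Gamma$-equivariant map $\phi\colon Z_E\to Z_D$ such that
\begin{enumerate}
\item[\textup{(a)}] every $y\in Z_E$ has a zero in $G$;
\item[\textup{(b)}] $\phi(y)|_W$ is the same for all $y\in Z_E$ with $y(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=WDW$. As $G$ is infinite, there is a finite $K\subseteq G$ with $|K|>|B|$.
Put
\[
L=\bigcup_{b\in B}bKK^{-1}b^{-1},\qquad E=B\cup L .
\]
Then $E$ is a window containing $D$ and $W$, and $L\subseteq G$ by normality.

(a) Suppose that $y\in Z_E$ has no zero in $G$. For each $k\in K$, it has a zero
in $Ek$ but none in $Lk\subseteq G$, so $y(bk)=0$ for some $b\in B$. Since
$|K|>|B|$, two distinct $k,k'\in K$ give the same $b$. But
$(bk)(bk')^{-1}\in L$, so $bk$ and $bk'$ are $E$-neighbours of the same colour, a
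contradiction.

(b) Write $W=\{w_1,\dots,w_m\}$, without repetitions. Given $y\in Z_E$, let
$T=y^{-1}(0)$, and call the sets $Wt$ with $t\in T$ \emph{blocks}. Blocks coming
from different points of $T$ are disjoint, and no point of one is a $D$-neighbour
of a point of another. Indeed, if $Wt$ meets $DWt'$ with $t,t'\in T$, then
$t\in Bt'\subseteq Et'$, so $t=t'$ because $T$ is $E$-independent.

In particular, each set $w_jT$ is $D$-independent. So is each colour class of
$y$, since $D\subseteq E$. Define $\phi(y)\in Z_D$ to be the greedy $D$-colouring
along the list
\[
w_1T,\ \dots,\ w_mT,\quad y^{-1}(0),\ \dots,\ y^{-1}(|E|-1).
\]
Replacing $y$ by $\gamma y$ translates every set in the list on the right by
$\gamma^{-1}$, so $\phi$ is equivariant. By induction on $j$, the state of a point
$v$ after step $j$ (its colour, or the fact that it has none yet) depends only on
the restriction of $y$ to the finite set $WD^jv$. There are always $m+|E|$ steps,
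so $\phi$ is continuous.

If $y(1)=0$, then $W$ is a block. The first $m$ steps colour only points of
blocks, and the other blocks contain no $D$-neighbour of a point of $W$. Hence
$w_j$ receives, at step $j$, the least colour not used on its $D$-neighbours among
$w_1,\dots,w_{j-1}$. This rule does not involve $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:normal}}

\paragraph{Step 1: a free flow $Y$.}
Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Starting from $D_1=\{1\}$, we
construct windows $D_n$ and continuous equivariant maps
\[
Z_{D_1}\xleftarrow{\ \phi_1\ }Z_{D_2}\xleftarrow{\ \phi_2\ }Z_{D_3}
\xleftarrow{\ \phi_3\ }\cdots .
\]
Suppose that the sequence is defined up to $Z_{D_n}$. For $x_n\in Z_{D_n}$ and
$i<n$, write $x_i$ for the image of $x_n$ in $Z_{D_i}$. Each number
$x_i(\gamma_j)$ with $i,j\le n$ is a locally constant function of $x_n$, so by
compactness it depends on only finitely many coordinates of $x_n$. We can
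therefore choose a window $W_n\ni\gamma_n$ such that
\begin{equation}\label{eq:window}
x_n|_{W_n}\ \text{ determines }\ x_i(\gamma_j)\ \text{ for all } i,j\le n.
\end{equation}
Apply the Lemma to $D_n$ and $W_n$, and call the resulting window and map
$D_{n+1}$ and $\phi_n$.

Let
\[
Y=\Bigl\{(x_n)_n\in\prod_n Z_{D_n}\ :\ x_n=\phi_n(x_{n+1})\text{ for all }n\Bigr\},
\]
with the diagonal action of $\Gamma$. As an inverse limit of nonempty, compact,
metrizable, zero-dimensional spaces, $Y$ has the same four properties. The action
is free: if $\gamma_n\ne1$, then $\gamma_n\in W_n\subseteq D_{n+1}$ is a
$D_{n+1}$-neighbour of $1$, so every $x\in Y$ satisfies
\[
(\gamma_nx_{n+1})(1)=x_{n+1}(\gamma_n)\ne x_{n+1}(1).
\]

\paragraph{Step 2: any two nonempty closed $G$-invariant sets
$A,A'\subseteq Y$ meet.}
Take $x\in A$ and $x'\in A'$. For each $n$, part (a) of the Lemma gives
$g_n,g_n'\in G$ such that $g_nx_{n+1}$ and $g'_nx'_{n+1}$ both vanish at $1$. By
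part (b), their images $g_nx_n$ and $g'_nx'_n$ under $\phi_n$ agree on $W_n$. By
\eqref{eq:window},
\[
(g_nx)_i(\gamma_j)=(g'_nx')_i(\gamma_j)\qquad\text{for all } i,j\le n.
\]
So along a subsequence on which $g_nx$ converges, $g'_nx'$ converges to the same
limit. This limit lies in $A\cap A'$.

\paragraph{Step 3: the minimal subset.}
By compactness and Zorn's lemma, $Y$ contains a minimal nonempty closed
$G$-invariant set $X$. This is a minimal $G$-flow. For each $\gamma\in\Gamma$, the
closed set $\gamma^{-1}X$ is $G$-invariant because $G$ is normal. It meets $X$ by
Step~2, so it contains $X$ by minimality. Thus $\gamma X\subseteq X$ for all
$\gamma\in\Gamma$, and $X$ is a free $\Gamma$-flow.

If $X$ had an isolated point, the $G$-orbit of that point would be open, and
hence equal to $X$ by minimality. Then $X$ would be discrete and compact, so
finite. This is impossible, since the infinite group $G$ acts freely. So $X$ is
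nonempty, compact, metrizable, zero-dimensional and without isolated points; that
is, $X$ is a Cantor set. This proves Theorem~\ref{thm:normal}, and with it
Theorem~\ref{thm:main}. \qed

\begin{remark}
The same proof gives the full result of \cite{FSZ} on normal subgroups: for any
countable family of infinite normal subgroups of $\Gamma$, there is a free
$\Gamma$-flow that is minimal for all of them. List the family as
$G_1,G_2,\dots$, with each member repeated infinitely often, and use $G_n$ in the
Lemma at stage $n$. For each member $G$, Step~2 works along the infinitely many
$n$ with $G_n=G$. Step~3 then gives a $\Gamma$-invariant, $G$-minimal Cantor set
$X_G\subseteq Y$. If $G'$ is another member, then $X_{G'}$ is closed and
$G$-invariant, so it meets $X_G$ and therefore contains it. By symmetry, all the
sets $X_G$ coincide. In particular, for $G$ and $H$ both infinite, the two factors
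of $G\times H$ can be made to act minimally at once. This was asked at the end of
\cite{Z} and first proved in \cite{FSZ}.
\end{remark}

\end{document}
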